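\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\odd}{{\rm odd}}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\mfk}{\mathfrak k}

\begin{document}

\title{The cohomology ring of a cohomogeneity one manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group $G$ act with cohomogeneity one on a closed simply connected manifold $M$. We determine the cohomology ring of $M$ after inverting $2$, the torsion primes of the groups involved and, in one case, $3$. It is the homology of a Koszul complex, just as for homogeneous spaces. The proof rests on a general result: the Eilenberg--Moore spectral sequence collapses multiplicatively for spaces whose cohomology is a complete intersection. We deduce that the action is Cohen-Macaulay at every prime that was not inverted, and that if $\chi(M)>0$ then $H^*(M;\ZZ)$ has no $p$-torsion for $p\ge 7$.
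\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Consider a smooth action of a compact connected Lie group $G$ on a closed connected manifold $M$ having an orbit of codimension one. If $M$ is simply connected, then $M/G$ is an interval and the action is encoded in its group diagram $G\supset K^-,K^+\supset H$. Here $H$ is a principal isotropy group, $K^\pm$ are the singular ones, and $K^\pm/H=S^{\ell_\pm}$ are spheres. A basic problem is to read off the cohomology ring of $M$ from these data.

For transitive actions with connected isotropy group the answer is the formula
$$H^*(G/K;R)\simeq \Tor_{H^*(BG;R)}(H^*(BK;R),R).$$
It is due to Cartan \cite{Ca} for $R=\RR$ and to Borel \cite{Bo1} in the equal rank case. For a principal ideal domain $R$ in which the torsion primes of $G$ and $K$ are invertible, the additive isomorphism resulted from the work of Baum, Gugenheim--May, Husemoller--Moore--Stasheff, Munkholm and Wolf \cite{Ba,GuM,HMS,Mu,Wo}. That it respects products when $2$ is invertible was proved much later by Franz \cite{Fr}.

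Less is known in cohomogeneity one. Goertsches and Mare \cite{GM} showed that $H^*_G(M;\RR)$ is a Cohen-Macaulay module over $H^*(BG;\RR)$, and obtained the ring $H^*(M;\RR)$ when $\chi(M)>0$. The rational equivariant cohomology ring was computed by Carlson, Goertsches, He and Mare \cite{CGHM}. With integer coefficients, Grove and Halperin \cite{GH} described the homology of the homotopy fibre of $G/H\to M$, but the cohomology of $M$ itself seems to have been computed only for particular families, see for instance \cite{GWZ,Ho,EU}.

Our main result is the counterpart of the theorems of Cartan and Franz. Call a subring $R\subset\QQ$ \emph{admissible} for the action if
\begin{itemize}
\item[(i)] $2$ is invertible in $R$;
\item[(ii)] $H^*(L;R)$ is torsion-free for $L=G$, and for the identity component $L$ of each isotropy group whose rank is largest among the isotropy groups;
\item[(iii)] $3$ is invertible in $R$ if $\ell_-=\ell_+$ is even.
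\end{itemize}
By (ii), $H^*(BG;R)=R[v_1,\ldots,v_r]$ with $r=\rk G$, see \cite{Bo1}. The isotropy groups may be disconnected, and the orders of their component groups need not be inverted.

\begin{thm}\label{thm:main}
Let $G$ act with cohomogeneity one on the closed simply connected manifold $M$, and let $R$ be admissible.

(a) There are a polynomial ring $Q$ over $R$, on finitely many generators of even degree, and a homogeneous $f\in Q$ such that $H^*_G(M;R)$ is the homology of $Q\otimes\Lambda(z)$, $dz=f$. That is, $H^*_G(M;R)$ is $Q/(f)$ with $f\ne0$, or else $Q\otimes\Lambda(z)$.

(b) There is a ring isomorphism
$$H^*(M;R)\simeq\Tor_{H^*(BG;R)}(H^*_G(M;R),R).$$
More precisely, let $\varphi_i\in Q$ represent the image of $v_i$ in $H^*_G(M;R)$. Then for every commutative $R$-algebra $k$, the ring $H^*(M;k)$ is isomorphic to the homology of the Koszul complex
\begin{equation}\label{eq:koszul}
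k\otimes Q\otimes\Lambda(z,y_1,\ldots,y_r),\qquad dz=f,\quad dy_i=\varphi_i .
\end{equation}
\end{thm}

The proof constructs $Q$ and $f$ from the group diagram. If $H^{\odd}(BH;R)=0$, which is automatic unless $\ell_-=\ell_+=1$, then $Q/(f)$ is the fibre product of $H^*(BK^-;R)$ and $H^*(BK^+;R)$ over $H^*(BH;R)$, and the $\varphi_i$ are found by restricting the $v_i$ to $K^\pm$.

As a first consequence, for simply connected $M$ the main results of \cite{GM} extend to positive characteristic and to the ring $R$.

\begin{cor}\label{cor:cm}
In the situation of Theorem \ref{thm:main}, $H^*_G(M;\FF_p)$ is a Cohen-Macaulay module over $H^*(BG;\FF_p)$ for every prime $p$ which is not invertible in $R$. Moreover, $H^*_G(M;R)$ is free over $H^*(BG;R)$ if and only if some isotropy group has the rank of $G$, and in that case $H^*(M;R)$ is torsion-free.
\end{cor}

This gives an obstruction to the existence of cohomogeneity one actions which real cohomology does not see.

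\begin{cor}\label{cor:torsion}
If a closed simply connected manifold $M$ with $\chi(M)>0$ admits a cohomogeneity one action of a compact connected Lie group $G$, then $H^*(M;\ZZ)$ has no $p$-torsion for $p\ge7$. It has no odd torsion at all if $G$ has no factor of type $F_4$, $E_6$, $E_7$ or $E_8$.
\end{cor}

The manifold $M$ is the homotopy fibre of the map $M_G=EG\times_GM\to BG$. The collapse theorems quoted above do not apply to it, because they require the source of the map to have polynomial cohomology. We therefore extend them. In this paper a graded $R$-algebra is called a \emph{complete intersection} if it has the form $Q/(f_1,\ldots,f_c)$ or $Q/(f_1,\ldots,f_c)\otimes\Lambda(u)$. Here $Q$ is a polynomial ring on finitely many generators of positive even degree, $f_1,\ldots,f_c$ is a homogeneous regular sequence, and $u$ has odd degree.

\begin{thm}\label{thm:collapse}
Let $R$ be a commutative Noetherian ring and $Z$ the homotopy pullback of maps $Y\to B\leftarrow Y'$ between connected spaces of finite type. Assume that $B$ is simply connected, that $H^*(B;R)$ is a polynomial ring on finitely many generators of even degree, and that $H^*(Y;R)$ and $H^*(Y';R)$ are complete intersections.

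(a) If $Y$ and $Y'$ have no cohomology in odd degrees, then
$$H^*(Z;R)\simeq\Tor_{H^*(B;R)}(H^*(Y;R),H^*(Y';R))$$
as graded $R$-modules.

(b) If $2$ is invertible in $R$ and the odd cohomology of $Y$ and $Y'$ has no $3$-torsion, then there is such an isomorphism of graded $R$-algebras.
\end{thm}

When $Y$ and $Y'$ have polynomial cohomology, (a) is due to Munkholm \cite{Mu}, and (b) to Franz \cite{Fr} (for $Y'$ a point) and to Carlson and Franz \cite{C1}; see also \cite{C2}. Our proof does not use these results. It starts from Munkholm's idea of mapping a polynomial ring to a cochain algebra compatibly with the multiplications up to homotopy. We show that the homotopy can be made symmetric and associative, which turns the cochains into a commutative monoid in the derived category of a polynomial ring. This monoid is then identified by an argument modelled on Strickland's treatment of products on quotients of ring spectra \cite{Str}.

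Theorem \ref{thm:main} says nothing at the torsion primes. At the prime $2$ the statement about products is false, but an additive statement survives when $K^\pm$ are connected and $\ell_\pm$ are odd; see Subsection \ref{sub:two}. In Subsection \ref{sub:real} we show that with real coefficients the $\Tor$ formula holds for all closed cohomogeneity one manifolds, simply connected or not.

\section{Maps from polynomial rings to cochain algebras}\label{sec:weak}

In this section $R$ is a commutative ring and tensor products are derived. By an algebra we mean a differential graded $R$-algebra, regarded as an object of the symmetric monoidal $\infty$-category of such algebras. An $E_\infty$-algebra $A$ is a commutative monoid in this $\infty$-category, so its $n$-fold multiplication $\mu_n:A^{\otimes n}\to A$ is a map of algebras. Cochain algebras of spaces and polynomial rings are examples.

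We write $D(A)$ for the derived category of $A$-modules. It is symmetric monoidal if $A$ is $E_\infty$. A \emph{monoid} in $D(A)$ is meant in the ordinary sense, without higher coherences.

\subsection{Weakly symmetric maps}
Let $A'$ and $A$ be $E_\infty$-algebras. A \emph{multiplicative map} is a map of algebras $\phi:A'\to A$, together with a homotopy of algebra maps
$$J:\ \mu_2\circ(\phi\otimes\phi)\simeq\phi\circ\mu_2$$
whose restriction to each of the two tensor factors is the constant homotopy. We call it \emph{weakly symmetric} if moreover, up to homotopy of homotopies,
\begin{itemize}
\item[(S)] $J$ is invariant under the transposition of the factors;
\item[(A)] the homotopies $J_{(12)3}$ and $J_{1(23)}$ from $\mu_3\circ\phi^{\otimes3}$ to $\phi\circ\mu_3$, obtained by applying $J$ twice, agree.
\end{itemize}
Maps of $E_\infty$-algebras are weakly symmetric, and both classes of maps are closed under composition and tensor products.

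The assignment of its module category to an algebra is a symmetric monoidal functor \cite[Section 4.8.5]{Lu}, and $M\otimes_AN=(\mu_2)_!(M\otimes N)$, where $\phi_!$ denotes extension of scalars along $\phi$. Therefore $J$ induces natural isomorphisms
$$\phi_!M\otimes_A\phi_!N\simeq\phi_!(M\otimes_{A'}N)$$
compatible with the units. Conditions (S) and (A) make them compatible with the symmetry and associativity constraints. Thus a weakly symmetric map gives a symmetric monoidal functor $\phi_!:D(A')\to D(A)$, and its right adjoint $\phi^*$, restriction of scalars, is lax symmetric monoidal. In particular $\phi^*A$ is a commutative monoid in $D(A')$ with homology ring $H^*(A)$. If $\phi$ is only multiplicative, $\phi^*A$ still has a unital product. These constructions are compatible with composition, and $\phi_!$ and $\phi^*$ are inverse equivalences if $\phi$ is a quasi-isomorphism.

\subsection{Existence}

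\begin{prop}\label{prop:exist}
Let $A$ be an $E_\infty$-algebra and $a_1,\ldots,a_m\in H^*(A)$ classes of even degree.

(a) If $H^{\odd}(A)=0$, there is a multiplicative map $R[x_1,\ldots,x_m]\to A$ with $x_i\mapsto a_i$.

(b) If $2$ is invertible in $R$ and $H^{\odd}(A)$ has no $3$-torsion, there is a weakly symmetric map with this property.
\end{prop}

\begin{proof}
Given maps $\phi_i:R[x_i]\to A$, we can take $\mu_m\circ(\phi_1\otimes\cdots\otimes\phi_m)$. So let $m=1$, and let $a$ be a cocycle of degree $2d$ representing $a_1$. The algebra $P=R[x]$ is free, so $x\mapsto a$ defines a map $\phi:P\to A$.

Let $\Omega_n\to P^{\otimes n}$ be the usual cofibrant resolution by the cobar construction of an exterior coalgebra. The algebra $\Omega_n$ is free on generators $x_I$ of degree $(2d-1)|I|+1$, where $\emptyset\ne I\subset\{1,\ldots,n\}$, and $dx_I=\sum\pm x_{I'}x_{I''}$, summed over the ordered decompositions of $I$ into two nonempty sets. The symmetric group $\Sigma_n$ acts on $\Omega_n$, and it acts on $x_{\{1,\ldots,n\}}$ by the sign character. The mapping space $X_n=\Map(P^{\otimes n},A)$ is the simplicial set of algebra maps $\Omega_n\to A\otimes N^*(\Delta^\bullet)$, where $N^*$ denotes normalized cochains.

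The map $\phi\circ\mu_n$ is the $\Sigma_n$-fixed point $f_n\in X_n$ given by $x_{\{i\}}\mapsto a$ and $x_I\mapsto0$ for $|I|\ge2$. The map $g_n=\mu_n\circ\phi^{\otimes n}$ is a homotopy fixed point, since $A$ is $E_\infty$.

\smallskip
\noindent{\it Step 1: construction of $J$.}
Let $F$ be the fibre of the fibration $X_2\to X_1\times X_1$ over $(\phi,\phi)$. A simplex of $F$ is determined by the image $b$ of $x_{\{1,2\}}$, which is subject to $db=\pm(aa-aa)=0$. Thus $F$ is a simplicial $R$-module with $\pi_jF=H^{4d-1-j}(A)$, on which $\Sigma_2$ acts by $-1$. Both $f_2$ and $g_2$ define homotopy fixed points of $F$.

In case (a), $F$ is connected, and any path from $g_2$ to $f_2$ in $F$ serves as $J$. In case (b), all groups $H^i(\Sigma_2;\pi_jF)$ vanish, so the homotopy fixed point space of $F$ is contractible. Hence there is a path $J$ in $F$ satisfying (S). It remains to verify (A).

\smallskip
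\noindent{\it Step 2: loops in $X_3$.}
Let $N$ be the kernel of the restriction of $\pi_1(X_3,f_3)$ to the three two-fold subproducts of $P^{\otimes3}$. We claim that $N\simeq H^{6d-3}(A)$, with $\Sigma_3$ acting by the sign character.

A loop at $f_n$ is a lift of $f_n$ to the square-zero extension $A\otimes N^*(S^1)$, that is, an $f_n$-derivation. So $\pi_1(X_n,f_n)$ is in natural bijection with the cohomology in degree $-1$ of the complex of $f_n$-derivations $\Omega_n\to A$. Recording the values on the $x_I$ identifies this complex, up to a shift and signs, with
$$\bigoplus_{I\ne\emptyset}A\,\partial_I\subset A\otimes\Lambda(\partial_1,\ldots,\partial_n),\qquad\text{with differential }\ d_A+\ad_a\otimes\,\theta,$$
where $\theta$ is multiplication by $\partial_1+\cdots+\partial_n$. Since $A$ is homotopy commutative, $\ad_a=d_Ah+hd_A$ for some $h$. As $\theta^2=0$, conjugation by $1\pm h\otimes\theta$ turns the differential into $d_A$. This conjugation commutes with permutations and with restriction to subproducts. So the cohomology is $\bigoplus_IH^*(A)\partial_I$, and the restriction maps are the obvious projections.

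Consequently $N$ corresponds to the summand $I=\{1,2,3\}$, which is $H^{6d-3}(A)$. These are the loops which move only the image of $x_{\{1,2,3\}}$. They come from a simplicial $R$-module, as in Step 1, so their composition is addition. The claim follows.

\smallskip
\noindent{\it Step 3: associativity.}
Let $\mathcal T$ be the set of homotopy classes of paths from $g_3$ to $f_3$ which restrict to $J$ on each two-fold subproduct. It contains $J_{(12)3}$ and $J_{1(23)}$, and it is a torsor under $N$. By (S), the group $\Sigma_3$ acts on $\mathcal T$, the transposition $(12)$ fixes $J_{(12)3}$, and $(23)$ fixes $J_{1(23)}$.

Identify $\mathcal T$ with $N$ by taking $J_{(12)3}$ as origin, and let $\alpha\in N$ correspond to $J_{1(23)}$. Then $(12)$ acts by $t\mapsto-t$ and $(23)$ by $t\mapsto2\alpha-t$. Their product is the translation by $2\alpha$, and its cube is the identity. Hence $6\alpha=0$ in $H^{6d-3}(A)$, and so $\alpha=0$.
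\end{proof}

\section{Pullbacks of spaces with complete intersection cohomology}\label{sec:collapse}

In this section we prove Theorem \ref{thm:collapse}. Cochains and cohomology have coefficients in $R$. We need one lemma.

\begin{lem}\label{lem:monoid}
Let $S$ be a polynomial ring on generators of even degree in which $2$ is invertible. Let $K=S\otimes\Lambda(y)$, where $y$ has odd degree and $dy\in S$. Then every map $\iota:K\to\mathcal A$ in $D(S)$ which has a commutative monoid as target and preserves the unit is a map of monoids.
\end{lem}

\begin{proof}
We have to compare two maps $K\otimes_SK\to\mathcal A$, namely the product of $K$ followed by $\iota$, and $\iota\otimes\iota$ followed by the product of $\mathcal A$. Both are invariant under the symmetry of $K\otimes_SK$, so both vanish on its $(-1)$-eigencomplex. Since $y$ is odd, the $(+1)$-eigencomplex has the $S$-basis $1\otimes1$, $y\otimes1+1\otimes y$, and $K\otimes1$ projects isomorphically onto it. An invariant map is therefore determined by its restriction to $K\otimes1$. Both of our maps restrict to $\iota$.
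\end{proof}

Let $P=H^*(B)=R[v_1,\ldots,v_r]$. By Proposition \ref{prop:exist} there is a quasi-isomorphism $\beta:P\to C^*(B)$ inducing the identity in cohomology. It is multiplicative in case (a) of Theorem \ref{thm:collapse} and weakly symmetric in case (b).

\begin{prop}\label{prop:formal}
Under the hypotheses of Theorem \ref{thm:collapse}, $\beta^*C^*(Y)$ is isomorphic in $D(P)$ to $H^*(Y)$ with zero differential. In case (b) this is an isomorphism of monoids.
\end{prop}

\begin{proof}
Write $A=C^*(Y)$, and let $H^*(Y)$ be $Q/(f_1,\ldots,f_c)$ or its tensor product with $\Lambda(u)$. Proposition \ref{prop:exist} gives a multiplicative, respectively weakly symmetric, map $\gamma:Q\to A$ inducing the obvious map in cohomology. Let $\beta_Y$ be the composite $P\to C^*(B)\to A$, and put
$$S=P\otimes Q,\qquad \psi=\mu_2\circ(\beta_Y\otimes\gamma):S\to A,\qquad\mathcal A=\psi^*A\in D(S).$$
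The restriction of $\psi$ to $P$ is $\beta_Y$, so the restriction of $\mathcal A$ to $D(P)$ is $\beta^*C^*(Y)$, together with its product. It thus suffices to identify $\mathcal A$ with $H^*(Y)$ in $D(S)$.

Choose $\varphi_i\in Q$ representing the image of $v_i$ in $H^*(Y)$. The kernel of $S\to H^*(Y)$ is generated by the regular sequence
$$v_1-\varphi_1,\ \ldots,\ v_r-\varphi_r,\ f_1,\ \ldots,\ f_c.$$
For each member $g$ of this sequence, the unit $S\to\mathcal A$ extends to a map from the Koszul complex $S\otimes\Lambda(y)$, $dy=g$. If $u$ is present, we also map $S\otimes\Lambda(u)$, with zero differential, to $\mathcal A$ by means of the classes $1$ and $u$. Let $\mathcal K$ be the tensor product over $S$ of all these complexes. Multiplying the maps in $\mathcal A$, in some fixed order, gives a map $\mathcal K\to\mathcal A$.

The natural projection $\mathcal K\to H^*(Y)$ is a quasi-isomorphism of commutative differential graded $S$-algebras. The map $\mathcal K\to\mathcal A$ induces an $S$-linear endomorphism of $H^*(Y)$ which fixes $1$ and $u$. So it is an isomorphism in $D(S)$.

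In case (b), $\mathcal A$ is a commutative monoid and each of the factors maps to it by a map of monoids, by Lemma \ref{lem:monoid}. Hence their product $\mathcal K\to\mathcal A$ is a map of monoids too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
By the Eilenberg--Moore theorem \cite{EM}, the natural map of $E_\infty$-algebras
$$C^*(Y)\otimes_{C^*(B)}C^*(Y')\to C^*(Z)$$
is a quasi-isomorphism. The equivalence $\beta^*:D(C^*(B))\to D(P)$ preserves tensor products, and in case (b) it is symmetric monoidal. Applying it, and then Proposition \ref{prop:formal} to $Y$ and to $Y'$, we obtain
\begin{equation}\label{eq:derived}
\beta^*C^*(Z)\simeq H^*(Y)\otimes^{\mathbf L}_PH^*(Y')
\end{equation}
in $D(P)$. In case (b) this is an isomorphism of monoids. Now take cohomology.
\end{proof}

\section{Sphere bundles over classifying spaces}\label{sec:spheres}

From now on $R$ is a subring of $\QQ$, and we abbreviate $H^*_K=H^*(BK;R)$. Let the compact Lie group $K$ act orthogonally on $V=\RR^{\ell+1}$, $\ell\ge1$, transitively on the unit sphere and with isotropy group $H$. Then $BH\to BK$ is the sphere bundle of the vector bundle associated with $V$. We denote by $\rho:H^*_K\to H^*_H$ the induced map, by $w:K\to\{\pm1\}$ the orientation character of $V$, and by $R^w$ the corresponding local system.

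\begin{lem}\label{lem:odd}
Let $\ell$ be odd and $H^{\odd}_H=0$. Assume that $w$ is trivial or that $H^*(BH;R^w)=0$. Then $H^{\odd}_K=0$, the map $\rho$ is surjective, and its kernel is generated by a non-zero-divisor of positive even degree.
\end{lem}

\begin{proof}
Let $e\in H^{\ell+1}(BK;R^w)$ be the Euler class. If $w$ is trivial, put $E=e$. Otherwise the Gysin sequence with coefficients in $R^w$ shows that multiplication by $e$ is an isomorphism $H^*_K\to H^*(BK;R^w)$, and we put $E=e^2$. In both cases the Gysin sequence with coefficients in $R$ reads
$$\cdots\longrightarrow H^{j}_K\stackrel{E}{\longrightarrow}H^{j+|E|}_K\stackrel{\rho}{\longrightarrow}H^{j+|E|}_H\longrightarrow H^{j+1}_K\longrightarrow\cdots.$$
It gives $H^{\odd}_K=E\cdot H^{\odd}_K$, hence $H^{\odd}_K=0$ for degree reasons. The connecting maps then vanish.
\end{proof}

\begin{lem}\label{lem:even}
Let $\ell$ be even and $2$ invertible in $R$.

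(a) We have $H^*(BH;R^w)\ne0$.

(b) Let $w$ be trivial. There is an involution $s$ of $H^*_H$, induced by an element of $N_K(H)$, such that $\rho$ identifies $H^*_K$ with the invariants of $s$. The anti-invariants form a free $H^*_K$-module on one generator $\varepsilon$ of degree $\ell$. If $I=H^{>0}_H$, then the anti-invariant part of $I^2$ is $H^{>0}_K\varepsilon$, so that the anti-invariant part of $I/I^2$ is free of rank one on $\varepsilon$.
\end{lem}

\begin{proof}
The Euler class of a bundle of odd rank is $2$-torsion, hence zero. So the Gysin sequence with coefficients in $R^w$ gives a surjection $H^\ell(BH;R^w)\to H^0_K=R$, which proves (a).

For (b), let $s$ be induced by the fibrewise antipodal map. On $K/H$ this map is the right translation by an element of $N_K(H)$. In the short exact Gysin sequence $0\to H^*_K\to H^*_H\to H^{*-\ell}_K\to0$, the involution acts by $+1$ on the first term and by $-1$ on the last one. Hence $H^*_H=H^*_K\oplus H^*_K\varepsilon$ and $I=H^{>0}_K\oplus H^*_K\varepsilon$, and the assertions follow.
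\end{proof}

The next lemma computes the fibre products that we will meet. All algebras in it are graded, connected and concentrated in even degrees.

\begin{lem}\label{lem:fibre}
Let $\rho_-:P_-\to C$ be a surjection from a finitely generated polynomial ring, whose kernel is generated by a homogeneous element $e\ne0$. Let $\rho_+:C_+\to C$ be a map of one of the following two kinds:

(a) a surjection whose kernel is generated by a homogeneous non-zero-divisor $E$;

(b) an inclusion $H^*_K\to H^*_H$ as in Lemma \ref{lem:even} (b).

\noindent Then $P_-\times_CC_+\simeq Q/(f)$ for a polynomial ring $Q$ and some $f\ne0$.
\end{lem}

\begin{proof}
(a) Put $Q=P_-[t]$ with $|t|=|E|$. Define $\sigma:Q\to C_+$ by $\sigma(t)=E$ and by lifting the images in $C$ of the generators of $P_-$. By induction on the degree, $\sigma$ is surjective. So $\sigma(e)=E\sigma(h)$ for some $h\in Q$, and $g=e-th$ lies in $\ker\sigma$.

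In fact $\ker\sigma=(g)$. Indeed, an element of the kernel lies in $(e,t)=(g,t)$, so it has the form $qg+tq'$. Then $E\sigma(q')=0$, so $q'$ is an element of the kernel of smaller degree, and we conclude by induction. The fibre product is therefore $Q/((t)\cap(g))$. Since $Q/(t)$ is a domain in which $g$ is nonzero, this ring equals $Q/(tg)$.

(b) The indecomposables of $P_-$ map onto the anti-invariant part $R\varepsilon$ of $I/I^2$. As $R$ is a principal ideal domain, we can choose polynomial generators $x_1,\ldots,x_n,\tilde\varepsilon$ of $P_-$ such that $\rho_-(\tilde\varepsilon)=\varepsilon$ and the $x_i$ map to zero in $R\varepsilon$. The anti-invariant part of $\rho_-(x_i)$ then lies in $C_+^{>0}\varepsilon$. After subtracting a decomposable element from $x_i$, we may thus assume that $\rho_-(x_i)\in C_+$.

Put $B=R[x_1,\ldots,x_n,\tilde\varepsilon^2]$. Then $P_-=B\oplus B\tilde\varepsilon$ and $\rho_-(B)\subset C_+$. Write $e=e'+e''\tilde\varepsilon$ with $e',e''\in B$. Since $1$ and $\varepsilon$ form a basis of $C$ over $C_+$, we get $\rho_-(e'')=0$. But $e''$ has smaller degree than $e$, so $e''=0$ and $e\in B$. The fibre product is therefore
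$$\rho_-^{-1}(C_+)=B\oplus Be\tilde\varepsilon\simeq B[t]/(t^2-e^2\tilde\varepsilon^2).\qedhere$$
\end{proof}

\section{The cohomology of a cohomogeneity one manifold}\label{sec:proof}

In this section we prove Theorem \ref{thm:main}. We use the notation of Section \ref{sec:spheres} for the two slice representations, with subscripts $\pm$.

We begin with some standard facts, compare \cite[Section 1]{GWZ}. As $M$ is simply connected, $M/G$ is an interval, and $M_G$ is the homotopy pushout of $BK^-\leftarrow BH\to BK^+$. As $G$ is connected, $M_G$ is simply connected too. By van Kampen's theorem, the pushout of the groups $\pi_0K^-\leftarrow\pi_0H\to\pi_0K^+$ is trivial.

If $\ell_-$ or $\ell_+$ were zero, this pushout would map onto $\ZZ_2$. So $\ell_\pm\ge1$. The maps $\pi_0H\to\pi_0K^\pm$ are then surjective with cyclic kernel, and the kernel is trivial if $\ell_\pm\ge2$. \emph{The two kernels generate $\pi_0H$.} Finally, $\rk K^\pm-\rk H$ is $1$ if $\ell_\pm$ is odd and $0$ if $\ell_\pm$ is even \cite[Proposition 3.1]{GM}.

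\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
We use the Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
\cdots\longrightarrow H^*_G(M)\longrightarrow H^*_{K^-}\oplus H^*_{K^+}\longrightarrow H^*_H\longrightarrow\cdots
\end{equation}
and distinguish three cases. Rational versions of the first two can be found in \cite{CGHM}.

\smallskip
\noindent{\it Case 1: $\ell_-$ and $\ell_+$ are even.}
The groups $K^\pm$ and $H$ are connected and have the same rank, so $H^*_H$ is a polynomial ring. By Lemma \ref{lem:even}, $H^*_{K^\pm}$ are the invariants of involutions $s_\pm$. These generate a dihedral group $D$, which is finite because $N_G(H)$ acts on $H^*_H$ through its group of components.

The group $D$ acts faithfully on the free $R$-module $U=I/I^2$, and $s_\pm$ acts as a reflection with $(-1)$-eigenspace $R\varepsilon_\pm$. Since the representation is rational, the order $n$ of $s_-s_+$ is $1$, $2$, $3$, $4$ or $6$. If $\ell_-\ne\ell_+$, the reflections act in different degrees and $n=2$. Hence $|D|=2n$ is invertible in $R$. We can therefore identify $H^*_H$ equivariantly with the symmetric algebra of $U$, and
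$$U=U^D\oplus U',\qquad U'=R\varepsilon_-+R\varepsilon_+ .$$
If $n=1$ then $U'$ has rank one. Otherwise $\varepsilon_\pm$ are linearly independent and $s_\mp\varepsilon_\pm=\varepsilon_\pm+c_\pm\varepsilon_\mp$. Here $c_\pm=0$ for $n=2$, while for $n=3,4,6$ the product $c_-c_+$ is $1,2,3$ respectively, which is a unit of $R$. After rescaling $\varepsilon_+$ we see that $U'$ is the root lattice of type $A_1$, $A_1\times A_1$, $A_2$, $B_2$ or $G_2$, tensored with $R$, and that $D$ is its Weyl group.

As $|D|$ is invertible, $Q=(H^*_H)^D$ is a polynomial ring, and $(H^*_H\otimes{\rm sgn})^D$ is the free $Q$-module generated by the product of the positive roots, see \cite{De}. Now tensor the exact sequence
$$0\to R\to R[D/\langle s_-\rangle]\oplus R[D/\langle s_+\rangle]\to R[D]\to{\rm sgn}\to0,$$
given by the cellular cochains of a $2n$-gon, with $H^*_H$ and take $D$-invariants. This shows that the map $H^*_{K^-}\oplus H^*_{K^+}\to H^*_H$ has kernel $Q$ and cokernel $(H^*_H\otimes{\rm sgn})^D$. The sequence \eqref{eq:MV} is one of $H^*_G(M)$-modules, so $H^*_G(M)=Q\oplus Qz$ with $z$ of odd degree. Since $2$ is invertible, $z^2=0$.

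\smallskip
\noindent{\it Case 2: one of $\ell_\pm$ is odd, and they are not both equal to $1$.}
We may assume that $\ell_-$ is odd and $\ell_+\ge2$. Then $K^-$ is connected and $\pi_0K^+=\pi_0H$. As $K^-$ has the largest rank, $P_-=H^*_{K^-}$ is a polynomial ring. The Euler class $e\in P_-$ is nonzero, since $BH$ has no rational cohomology in odd degrees. Hence $H^*_H=P_-/(e)$.

We claim that if $w_+$ is nontrivial, then $H^*(BH;R^{w_+})=0$. Indeed, $H$ is then disconnected, so $\ell_-=1$ and $K^-/H_0$ is a circle. The index two subgroup $H'=H\cap\ker w_+$ contains $H_0$. So $BH'\to BK^-$ is a circle bundle with Euler class $\pm e/2$, and $H^*_{H'}=P_-/(e/2)=H^*_H$. The claim follows because $H^*_{H'}=H^*_H\oplus H^*(BH;R^{w_+})$.

If $\ell_+$ is odd, Lemma \ref{lem:odd} now shows that $\rho_+$ is as in Lemma \ref{lem:fibre} (a). If $\ell_+$ is even, then $w_+$ is trivial by the claim and Lemma \ref{lem:even} (a), so $\rho_+$ is as in Lemma \ref{lem:fibre} (b). Since $\rho_-$ is surjective, \eqref{eq:MV} identifies $H^*_G(M)$ with the fibre product, and Lemma \ref{lem:fibre} applies.

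\smallskip
\noindent{\it Case 3: $\ell_-=\ell_+=1$.}
The group $H_0$ is the identity component of the kernel of both slice representations, so it is normal in $K^\pm$. Put $\Gamma=H/H_0$ and $L^\pm=K^\pm/H_0$. The identity component $S_\pm$ of $L^\pm$ is a circle, on which $L^\pm=S_\pm\Gamma$ acts through $w_\pm$. The cyclic normal subgroups $\Gamma_\pm=\Gamma\cap S_\pm$ generate $\Gamma$.

Let $X$ be the homotopy pushout of $BL^-\leftarrow B\Gamma\to BL^+$. It is simply connected, and there is a map $M_G\to X$ with homotopy fibre $BH_0$. The group $H_0$ is the kernel of an indivisible character of $K^-_0$. The Chern class of this character is one of a set of polynomial generators of $H^*_{K^-_0}$, so $H^*_{H_0}$ is a polynomial ring.

It suffices to show that $H^*(X)$ has the form $Q/(f)$. For then the Serre spectral sequence of $M_G\to X$ is concentrated in even degrees, and lifting the generators of $H^*_{H_0}$ shows that $H^*_G(M)$ is a polynomial ring over $H^*(X)$.

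Suppose first that $w_-$ and $w_+$ are both trivial. Then $\Gamma$ and $L^\pm$ are abelian. Let $T$ be the pushout of $L^-\leftarrow\Gamma\to L^+$ in the category of compact abelian groups. It is generated by $S_-$ and $S_+$, so it is a two-dimensional torus. It contains $L^\pm$ as the kernels of two independent characters $\chi_\pm$, and $L^-\cap L^+=\Gamma$. The $T$-action on the unit sphere of $\CC_{\chi_-}\oplus\CC_{\chi_+}$ has the group diagram $T\supset L^-,L^+\supset\Gamma$. Hence $H^*(X)=H^*_T(S^3)=H^*_T/(\chi_-\chi_+)$.

Now suppose, without loss of generality, that $w_-$ is nontrivial. Being a product of two cyclic normal subgroups, $\Gamma$ is nilpotent. So it is the direct product of a $2$-group $\Gamma_2$ and a group $\Gamma_{\odd}$ of odd order. Some element of $\Gamma_2$ inverts $\Gamma_-$, and it centralizes $\Gamma_{\odd}$. Therefore $\Gamma_-$ is a $2$-group and $\Gamma_{\odd}\subset\Gamma_+$.

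It follows that $H^*_\Gamma=H^*_{\Gamma_{\odd}}$ is concentrated in even degrees, and that $H^*(B\Gamma;R^w)=0$ for every nontrivial $w:\Gamma\to\{\pm1\}$. Thus Lemma \ref{lem:odd} applies to both inclusions $\Gamma\subset L^\pm$. Moreover $\pi_0L^+$ is a $2$-group, so $H^*_{L^+}$ is $R[c]$ or $R[c^2]$, where $H^*_{S_+}=R[c]$. The Mayer--Vietoris sequence and Lemma \ref{lem:fibre} (a), with the roles of the two sides exchanged, give $H^*(X)=Q/(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
By part (a), $H^*_G(M)$ is a complete intersection whose odd part is zero or torsion-free. Apply Theorem \ref{thm:collapse} (b) with $Y=M_G$, $B=BG$ and $Y'$ a point, so that $Z\simeq M$. In \eqref{eq:derived} replace $H^*_G(M)$ by $Q\otimes\Lambda(z)$, and $R$ by its Koszul resolution over $H^*_G$. We obtain an isomorphism of monoids
$$C^*(M;R)\simeq Q\otimes\Lambda(z,y_1,\ldots,y_r)$$
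in $D(R)$. The right hand side is a complex of free $R$-modules, and $C^*(M;k)\simeq k\otimes^{\mathbf L}C^*(M;R)$. Tensoring with $k$ finishes the proof.
\end{proof}

\begin{rem}
Let $G'\subset G$ be a closed connected subgroup with $H^*(G';R)$ torsion-free. Taking $Y'=BG'$ gives a ring isomorphism
$$H^*_{G'}(M;R)\simeq\Tor_{H^*_G}(H^*_G(M;R),H^*_{G'}).$$
If $G'$ acts freely, this is the cohomology ring of the manifold $M/G'$.
\end{rem}

\section{Applications and complements}\label{sec:appl}

\subsection{The Cohen-Macaulay property and torsion}

\begin{proof}[Proof of Corollary \ref{cor:cm}]
By Proposition \ref{prop:formal}, $C^*(M_G;R)\simeq Q\otimes\Lambda(z)$ in $D(H^*_G)$. Put $Q_p=\FF_p\otimes Q$. As a module over $H^*(BG;\FF_p)$, the cohomology $H^*_G(M;\FF_p)$ is thus $Q_p/(f)$ if $f$ is nonzero modulo $p$, and $Q_p\oplus Q_pz$ otherwise. It is finitely generated by \cite{Qu}, and the rings $Q_p/(f)$ and $Q_p$ are Cohen-Macaulay. The first assertion follows from \cite[Lemma 2.5]{GM}.

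The Krull dimension of $H^*_G(M;\QQ)$ is the largest rank of an isotropy group \cite{GM}. If $H^*_G(M;R)$ is free over $H^*_G$, this rank is therefore $r$.

Conversely, assume that it is $r$. Then $Q$ has $r+1$ generators if $f\ne0$, and $r$ generators if $f=0$. Consider the sequence $f,\varphi_1,\ldots,\varphi_r$, from which $f$ is omitted if it is zero. Its length is the number of generators of $Q$. For $k=\QQ$, and for every field $k=\FF_p$ which is an $R$-algebra, the complex \eqref{eq:koszul} has finite-dimensional homology. So the sequence is a system of parameters of $k\otimes Q$, and hence regular. By the universal coefficient theorem, its Koszul homology over $R$ is $R$-free and concentrated in exterior degree zero. Thus $H^*(M;R)$ is $R$-free and $\Tor^{H^*_G}_i(H^*_G(M),R)=0$ for $i>0$, which implies that $H^*_G(M)$ is free over $H^*_G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torsion}]
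Passing to a finite cover, we may assume that $G$ is the product of a torus and a simply connected group. Its torsion primes are then among $2$, $3$ and $5$, and the odd ones occur only for factors of type $F_4$, $E_6$, $E_7$, $E_8$. Every torsion prime of a closed connected subgroup of maximal rank is a torsion prime of $G$. For these facts see \cite{Bo2} and \cite[Section 2]{Ste}.

Let $R$ be obtained from $\ZZ$ by inverting $2$ and the torsion primes of $G$. Since $\chi(M)>0$, some isotropy group has the rank of $G$ and $M$ is even-dimensional, see \cite[Section 5.1]{GM}. Then $G/H$ is odd-dimensional, so $\rk H<\rk G$ and one of $\ell_\pm$ is odd. Hence $R$ is admissible, and $H^*(M;R)$ is torsion-free by Corollary \ref{cor:cm}.
\end{proof}

\subsection{The prime two}\label{sub:two}
In the next result $M$ need not be simply connected.

\begin{prop}\label{prop:two}
Assume that $M/G$ is an interval, that $K^\pm$ are connected and that $\ell_\pm$ are odd. Let $R\subset\QQ$ be any subring for which $H^*(G;R)$ and $H^*(K^-;R)$ are torsion-free. Then Theorem \ref{thm:main} holds, with isomorphisms of graded modules in part (b).
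\end{prop}

\begin{proof}
The characters $w_\pm$ are trivial. As in Case 2 above, $H^*_H=H^*_{K^-}/(e)$ with $e\ne0$. Lemmas \ref{lem:odd} and \ref{lem:fibre} (a) do not require $2$ to be invertible, and they give $H^*_G(M)=Q/(f)$. Now use \eqref{eq:derived} in case (a) of Theorem \ref{thm:collapse}.
\end{proof}

These isomorphisms need not respect products, for the same reason as in the homogeneous case \cite{Ba}. Let $U(2)\times S^1$ act on $U(2)/U(1)\times S^2=\RR P^3\times S^2$, where $U(1)$ is the centre. Proposition \ref{prop:two} applies with $R=\ZZ$. The nonzero class in $H^1(M;\FF_2)$ has nonzero square, whereas every element of odd degree in \eqref{eq:koszul} squares to zero.

\subsection{Real coefficients}\label{sub:real}
Over $\RR$ one can work with differential forms, and no assumption on the fundamental group is needed.

\begin{prop}
For every cohomogeneity one action of $G$ on a closed connected manifold $M$, there is a ring isomorphism $H^*(M;\RR)\simeq\Tor_{H^*(BG;\RR)}(H^*_G(M;\RR),\RR)$.
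\end{prop}

\begin{proof}
By \cite{Ca}, it suffices to connect the Cartan complex $\Omega_G(M)$ to its cohomology by quasi-isomorphisms of commutative differential graded $S(\mfg^*)^G$-algebras. Let $\gamma:\RR\to M$ be a normal geodesic for an invariant metric, fixed pointwise by $H$, and put $C=S(\mfh^*)^H$. Restriction to $\gamma$ is a map of such algebras $\Omega_G(M)\to C\otimes\Omega(\RR)$.

Suppose that $M/G=[0,1]$ and that one of $\ell_\pm$ is odd. Restriction to $\gamma|_{[0,1]}$ and to its endpoints maps $\Omega_G(M)$ to the algebra of triples $(a_-,\omega,a_+)$, where $a_\pm\in S((\mfk^\pm)^*)^{K^\pm}$ and $\omega\in C\otimes\Omega([0,1])$ restricts to $a_\pm|_\mfh$ at the endpoints. By the Mayer--Vietoris sequence this is a quasi-isomorphism. One of the maps $S((\mfk^\pm)^*)^{K^\pm}\to C$ is surjective by \cite[Proposition 3.1]{GM}. Hence the triples with constant $\omega\in C$ form a quasi-isomorphic subalgebra with zero differential.

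In the remaining cases, let $W$ be the group of isometries of $\RR$ generated by the reflections in $0$ and $1$ if $M/G=[0,1]$, and by the translation through the length of $M/G$ if $M/G$ is a circle. These generators are induced by elements of $N_G(H)$, so $W$ acts on $C$ through a finite group. If $M/G=[0,1]$, then $S((\mfk^\pm)^*)^{K^\pm}$ is the ring of invariants in $C$ of the corresponding reflection, because $\RR P^{\ell_\pm}$ is acyclic over $\RR$. By the Mayer--Vietoris sequence, $\Omega_G(M)\to(C\otimes\Omega(\RR))^W$ is a quasi-isomorphism. Averaging over translations shows that $(C\otimes\Lambda(dt))^W$ is a quasi-isomorphic subalgebra of the target, and its differential is zero.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $G=S^3\times S^3$, let $H$ be the diagonally embedded quaternion group, and let
$$K^-=\{(e^{ip_-\theta},e^{iq_-\theta})\}\cdot H,\qquad K^+=\{(e^{jp_+\theta},e^{jq_+\theta})\}\cdot H,$$
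where $p_\pm,q_\pm\equiv1\pmod4$ and both pairs $(p_\pm,q_\pm)$ are coprime. The ring $R=\ZZ[\frac12]$ is admissible. We have $H^*_H=R$ and $H^*_{K^\pm}=R[a_\pm]$ with $|a_\pm|=4$. So $Q=R[a_-,a_+]$ and, up to sign,
$$f=a_-a_+,\qquad\varphi_1=p_-^2a_-+p_+^2a_+,\qquad\varphi_2=q_-^2a_-+q_+^2a_+ .$$
Hence $H^4(M;R)\simeq R/(p_-^2q_+^2-p_+^2q_-^2)$, in agreement with \cite[Section 13]{GWZ}.
\end{ex}

\begin{ex}
Let $G=SU(n)$, $n\ge3$, and $H=\{1\}$. Let $K^-$ and $K^+$ be the circles with primitive weight vectors $\alpha,\beta\in\ZZ^n$, each of sum zero. Then $M$ is simply connected of dimension $n^2$. If $\sigma_i$ denotes the $i$-th elementary symmetric polynomial, the complex \eqref{eq:koszul} is
$$\ZZ[a,b]\otimes\Lambda(z,y_2,\ldots,y_n),\qquad dz=ab,\quad dy_i=\sigma_i(\alpha)a^i+\sigma_i(\beta)b^i,$$
with $|a|=|b|=2$. By Proposition \ref{prop:two} it computes all the groups $H^*(M;\ZZ)$, and by Theorem \ref{thm:main} it computes the ring $H^*(M;\ZZ[\frac12])$. For instance,
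$$H^4(M;\ZZ)\simeq\ZZ\oplus\ZZ/\gcd(\sigma_2(\alpha),\sigma_2(\beta)).$$
For $\alpha=\beta=(1,m,-1-m,0,\ldots,0)$ the torsion subgroup has order $m^2+m+1$. So arbitrarily large torsion primes occur, and the hypothesis $\chi(M)>0$ cannot be dropped from Corollary \ref{cor:torsion}.
\end{ex}

\end{document}
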